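\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rank}{rank}

\title{Rank jumps for Jacobians of curves on K3 surfaces: smaller fields and double jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Jacobians of a pencil of genus-2 curves on a K3 double plane over a number field $k$. If the branch sextic has a singular $k$-point, we show that the Mordell--Weil rank jumps on a non-thin set of fibers over an extension of degree at most 8. Degree 2 suffices for a general node and for every ordinary cusp. The previous bound was 18. For every sextic there are infinitely many jumps over an extension of degree at most 12. For every smooth sextic the rank jumps by at least two infinitely often over an extension of bounded degree. We also treat pencils of any positive genus: after a finite extension, the set of jumps is infinite on every K3 surface and non-thin on every elliptic one.
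\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over a number field $k$. By a \emph{pencil} on $X$ we mean a dominant rational map $\pi\colon X\dashrightarrow\PP^1$ over $k$ whose generic fiber is geometrically integral of positive geometric genus. Write $J$ for the Jacobian of the generic fiber and $J_t$ for that of a smooth fiber. For a finite extension $l/k$, put $r(\pi,l)=\rank J(l(t))$. By Silverman's theorem \cite{Si}, only finitely many $t\in\PP^1(l)$ have $\rank J_t(l)<r(\pi,l)$. We are interested in the sets of \emph{rank jumps}
\[
\cR_j(\pi,l)=\{\,t\in\PP^1(l)\mid \rank J_t(l)\ge r(\pi,l)+j\,\},\qquad \cR=\cR_1 .
\]

In our main setting, $X$ is the minimal resolution of a double plane $w^2=F(x,y,z)$, branched along a sextic $B=\{F=0\}$ with at most simple singularities. Throughout, $P\in\PP^2(k)$ is any point that is not a singular point of $B$. The lines through $P$ pull back to a pencil $\pi_P$ of genus 2.

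Arriola Corpion and Salgado proved two theorems about $\pi_P$. If $B$ has a geometrically irreducible non-linear component defined over $k$, then $\cR(\pi_P,l)$ is infinite for some $l$ with $[l:k]\le12$ \cite[Theorem 1.1]{AS}. If $B$ has a singular $k$-point, then $\cR(\pi_P,l)$ is not thin for some $l$ with $[l:k]\le18$ \cite[Theorem 1.2]{AS}. We remove the hypothesis of the first theorem and, for smooth $B$, double the size of the jump.

\begin{theorem}\label{thm:infinite}\leavevmode
\begin{enumerate}
\item[(a)] For every $B$, there is an extension $l/k$ of degree at most $12$ such that $\cR(\pi_P,l)$ is infinite. Degree at most $2$ suffices if $B$ has a singular $k$-point.
\item[(b)] If $B$ is smooth, there is an extension $l/k$ of degree at most $4\cdot324\cdot323$ such that $\cR_2(\pi_P,l)$ is infinite.
\end{enumerate}
\end{theorem}

In the second theorem we lower the degree. If $Q=(0:0:1)$ is a singular point of $B$, then
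\begin{equation}\label{eq:F}
F=f_2z^4+f_3z^3+f_4z^2+f_5z+f_6
\end{equation}
for binary forms $f_i(x,y)$ of degree $i$. The point $Q$ is double if $f_2\neq0$ and triple otherwise. Let $\rho$ be the geometric Picard number of $X$.

\begin{theorem}\label{thm:nonthin}
Let $Q$ be a singular $k$-point of $B$.
\begin{enumerate}
\item[(a)] The set $\cR(\pi_P,l)$ is not thin for some extension $l/k$ of degree at most $8$, and of degree at most $6$ if $Q$ is a triple point.
\item[(b)] Let $Q$ be a double point. Suppose that some line over $\kb$ meets $B$ at $Q$ with multiplicity exactly $3$, or that $\rho\le9$. Then $\cR(\pi_P,l)$ is not thin for every finite extension $l/k$ over which $f_2$ represents a nonzero square. In particular, degree at most $2$ suffices.
\end{enumerate}
\end{theorem}

The first condition in (b) holds for every ordinary cusp, and for every node at which at least one branch has no inflection. If such a node has $k$-rational tangents, one can take $l=k$.

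If no degree bound is required, neither the double plane nor the genus matters.

\begin{theorem}\label{thm:general}
Let $\pi$ be any pencil on any K3 surface $X$ over $k$. Then $\cR(\pi,l)$ is infinite for some finite extension $l/k$. If $X_{\kb}$ has a genus-1 fibration, for instance if $\rho\ge5$, then $l$ can be chosen so that $\cR(\pi,l)$ is not thin.
\end{theorem}

\begin{remark}
The ideal statement is that $\cR(\pi_P,k)$ is never thin, and we do not prove it. Our jumps come from rational points of $X$, which imposes two limits. First, $X(k)$ can be empty under the hypotheses of Theorem \ref{thm:nonthin}(b), so no argument of this kind can lower the degree 2 there (Example \ref{ex:real}). Second, a non-thin set of jumps of this kind forces $X(l)$ to be Zariski dense, and potential density is open for the general K3 surface of degree 2. We do not claim that the bounds 6, 8 and 12 are optimal.
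\end{remark}

\subsection{Methodology and relation to the literature}

As in \cite{AS}, we change base along multisections of genus at most 1. Bogomolov and Tschinkel \cite{BT} introduced the two basic tools: ramification over a smooth fiber (\emph{salient} ramification) and the pull-backs of tangent lines of $B$. Mart\'inez-Mar\'in \cite{MM} used these pull-backs to find infinitely many points on $X$ over an extension of bounded degree. The passage from a moving family of genus-1 multisections to a non-thin set is due to Pasten and Salgado \cite{PS}, and was carried over to genus 2 in \cite{AS}. See also \cite{GS} for elliptic K3 surfaces.

We replace salient ramification by a local criterion, Lemma \ref{lem:local}. It applies on singular fibers, and it can tell two new sections apart. For Theorem \ref{thm:nonthin}(b), the key multisection is the exceptional conic over $Q$; compare \cite[\S8]{CP} for nodal sextic double solids. Double jumps are obtained from the fiber product of two rational bisections, a device used for elliptic surfaces in \cite{LS,El}. Our contribution there is to find two independent bisections for \emph{every} smooth $B$ and every $P$.

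Hindry and Salgado \cite{HS} and Colliot-Th\'el\`ene \cite{CT} obtain rank jumps when the total space of an abelian fibration has many rational points. Theorem \ref{thm:general} combines the generic point argument of \cite{CT} with theorems of Chen and Gounelas \cite{CG} and of Gvirtz-Chen and Mezzedimi \cite{GM}. The latter prove the potential Hilbert property for K3 surfaces with two genus-1 fibrations, whereas Theorem \ref{thm:general} needs only one. For Jacobian Kummer surfaces we use a theorem of Gvirtz-Chen and Huang \cite{GH}.

\subsection{Organization of the text}

Section \ref{sec:background} sets up specialization, the local criterion and thin sets. The three theorems are proved in Section \ref{sec:pencils}. Section \ref{sec:examples} contains examples.

\section{Background}\label{sec:background}

\subsection{Fibered surfaces and heights}

Resolve a pencil $\pi$ to a morphism $\mathcal X\to\PP^1$. Let $C$ be its generic fiber over $K=k(t)$, and put $G=\mathrm{Gal}(\bar K/\kb(t))$. Let $\hat h$ be the geometric N\'eron--Tate height on $J(\bar K)$ attached to a symmetric ample divisor, and set
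\[
V=J(\bar K)/\{\sigma\mid\hat h(\sigma)=0\}.
\]
This is a $\QQ$-vector space with an action of $G$, and $\hat h$ is positive definite on $V\otimes\mathbb R$. For $L/\kb(t)$ finite, a point of $J(L)$ has height zero exactly when a nonzero multiple of it comes from a $\kb$-point of the $L/\kb$-trace of $J$ \cite[\S9]{Co}. The trace over $\kb(t)$ vanishes, since $\mathcal X$ has irregularity zero \cite[Theorem 3]{Sh2}. Hence $J(K)\otimes\QQ$ embeds in $V^G$.

\subsection{Specialization}

We work in $V$ because $J$ may acquire a constant factor after base change. A \emph{cover} is a finite morphism $\psi\colon E\to\PP^1$ over $k$, with $E$ a smooth projective geometrically integral curve.

\begin{proposition}\label{prop:spec}
Let $\psi\colon E\to\PP^1$ be a cover and let $\sigma_1,\dots,\sigma_j\in J(k(E))$.
\begin{enumerate}
\item[(i)] If the $\sigma_i$ are independent in $V$, their specializations are independent for all but finitely many $x\in E(k)$.
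\item[(ii)] If they are independent in $V/V^G$, then $\psi(x)\in\cR_j(\pi,k)$ for all but finitely many $x\in E(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a suitably normalized ample height on $E$. By \cite[Theorem B]{Si}, for every $\sigma\in J(k(E))$ the canonical height of $\sigma(x)$ divided by $h(x)$ tends to $\hat h(\sigma)$ as $h(x)\to\infty$. In (i), the Gram determinant of the $\sigma_i(x)$ is therefore positive once $h(x)$ is large. For (ii), apply (i) to the $\sigma_i$ together with $r(\pi,k)$ independent points of $J(K)$.
\end{proof}

\begin{lemma}\label{lem:points}
A cover $E\to\PP^1$ of degree $n$ and genus at most $1$ has infinitely many points over some extension of $k$ of degree at most $n$.
\end{lemma}

\begin{proof}
The fibers over $\PP^1(k)$ give infinitely many points of degree at most $n$. In genus 0, any of them will do. In genus 1, let $D$ be one such fiber. The map $x\mapsto[nx-D]$ from $E$ to $\Jac(E)$ is finite. By Northcott's theorem, $\Jac(E)$ has only finitely many torsion points of degree at most $n$. So some $x$ of degree at most $n$ has non-torsion image, and then $E(k(x))$ is infinite.
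\end{proof}

\subsection{Multisections and rank jumps}

A \emph{multisection} is a geometrically integral curve $M\subset X$ on which $\pi$ is not constant. We write $\hat M$ for its normalization. If $\hat M\to\PP^1$ has degree $n$, then $M$ determines points $p_1,\dots,p_n\in C(\bar K)$, which $G$ permutes transitively.

\begin{definition}
The multisection $M$ is \emph{free} if $[p_i-p_j]\ne0$ in $V$ for some $i,j$.
\end{definition}

\begin{corollary}\label{cor:free}
Let $M$ be a free multisection over $k$. Then all but finitely many $x\in\hat M(k)$ lie over $\cR(\pi,k)$. If $\pi$ has genus $1$, the fiber through each such $x$ has infinitely many $k$-points.
\end{corollary}

\begin{proof}
The conjugates of $\sigma=[np_1-\sum p_i]\in J(k(M))$ differ by the points $n[p_i-p_j]$. So $\sigma\notin V^G$, and Proposition \ref{prop:spec} applies. In genus 1, the fiber through $x$ is isomorphic to its Jacobian, which has positive rank.
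\end{proof}

We now give the local criterion. Let $\mathcal U\to\PP^1_{\kb}$ be a smooth morphism whose generic fiber is a dense open subset of $C_{\kb(t)}$. Let $L/\kb(t)$ be finite, and let $R\cong\kb[[s]]$ be the completed local ring at a place of $L$. Suppose that $p,p'\in\mathcal U(R)$ have the same reduction, and let $\omega$ be a regular differential on $C$. We define $\int_{p'}^p\omega\in\kb((s))$ by expanding $\omega$ in a relative local coordinate and integrating term by term.

\begin{lemma}\label{lem:local}
Let $p_i,p_i'\in C(L)$ be finitely many pairs of points that extend to $\mathcal U(R)$, with $p_i\equiv p_i'\pmod s$. Let $a_i\in\mathbb Z$, and suppose that $\sigma=\sum a_i[p_i-p_i']$ vanishes in $V$. Then $\sigma=0$ in $J(L)$, and $\sum a_i\int_{p_i'}^{p_i}\omega=0$ for every regular differential $\omega$ on $C$.
\end{lemma}

\begin{proof}
Let $N$ be the N\'eron model of $J$ over $R$, and let $N^1$ be the kernel of $N(R)\to N(\kb)$. By the N\'eron mapping property, $q\mapsto[q-p_i']$ extends to a morphism $\mathcal U_R\to N$. Hence $[p_i-p_i']\in N^1$. Since $R$ is a $\QQ$-algebra, the formal group of $N$ is a power of the additive group. In particular, $N^1$ is torsion-free.

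Let $\tau\colon T_L\to J_L$ be the $L/\kb$-trace. A nonzero multiple of $\sigma$ equals $\tau(c)$ for some $c\in T(\kb)$. As $\tau$ has finite kernel, there is a homomorphism $J_L\to T_L$ whose composite with $\tau$ is multiplication by some $n\ge1$. It extends to a homomorphism $N\to T_R$. So the constant point $nc$ reduces to zero, and thus $nc=0$. Therefore $\sigma$ is a torsion element of $N^1$, and $\sigma=0$.

Finally, view $\omega$ as an invariant differential on $J$. Its formal primitive is a homomorphism $N^1\to\kb((s))$. Pulling back to $\mathcal U_R$ shows that its value at $[p_i-p_i']$ is $\int_{p_i'}^{p_i}\omega$.
\end{proof}

\begin{corollary}\label{cor:tangent}
If a multisection $M$ meets a fiber with multiplicity at least $2$ at a point where $\pi$ is smooth, then $M$ is free.
\end{corollary}

\begin{proof}
At a place above that fiber, two distinct points $p_i,p_j$ reduce to the given point. As $C$ has positive genus, $[p_i-p_j]\neq0$ in $J$. Now apply Lemma \ref{lem:local}.
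\end{proof}

\subsection{Thin subsets}

Thin sets are meant in the sense of \cite[Chapter 9]{Se}. A subset of $\PP^1(k)$ is thin when, up to finitely many points, it lies in $\bigcup\varphi_i(Y_i(k))$ for finitely many covers $\varphi_i\colon Y_i\to\PP^1$ of degree at least 2. A variety $Z$ has the \emph{Hilbert property} if $Z(k)$ is not thin. The next lemma is the argument of \cite{CT}, applied to the generic point of $C$ instead of that of $J$.

\begin{lemma}\label{lem:neron}
Let $Z$ have the Hilbert property over $k$, and let $\varphi\colon Z\dashrightarrow X$ be dominant. If the generic fiber of $\pi\circ\varphi$ is geometrically integral, then $\cR(\pi,k)$ is not thin.
\end{lemma}

\begin{proof}
Let $\xi\in C(k(Z))$ be the point given by $\varphi$, and let $D$ be a divisor on $C$ of degree $n>0$. The map $q\mapsto[nq-D]$ is not constant, so no nonzero multiple of $[n\xi-D]$ lies in $J(K)$. Thus $\rank J(k(Z))>r(\pi,k)$. By N\'eron's theorem \cite[\S11.1]{Se}, \cite{CT}, specialization is injective on $J(k(Z))$ outside a thin subset of $Z(k)$. If $\cR(\pi,k)$ were thin, the hypothesis on the generic fiber would make its preimage in $Z(k)$ thin. Then $Z(k)$ would be thin, a contradiction.
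\end{proof}

\section{Pencils of curves on K3 surfaces}\label{sec:pencils}

Until \S\ref{sub:general}, $X$ is a double plane as in the introduction. For $O\in\PP^2(k)$, let $\pi_O$ be the pencil given by the lines through $O$. It is a genus-1 fibration when $O$ is a singular point of $B$. The sextic $B$ has no point of multiplicity greater than 3, and $P$ lies on at most one of its components.

\subsection{The pull-back of lines and conics}

Let $Z\not\subset B$ be a line or a smooth conic. Its \emph{odd points} are the points where it meets $B$ with odd multiplicity. If there are $2n>0$ of them, the curve $M_Z\subset X$ lying over $Z$ is geometrically integral. Its normalization is a double cover of $Z$ branched at the odd points, and has genus $n-1$.

\begin{lemma}\label{lem:plane}
Suppose that $Z$ has an odd point and is not a line through $O$. If $Z$ contains a smooth point $b$ of $B$ such that the tangent line of $B$ at $b$ misses $O$, then $M_Z$ is a free multisection of $\pi_O$.
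\end{lemma}

\begin{proof}
The line $Ob$ is transversal to $B$ at $b$, so $\pi_O$ is smooth at the unique point above $b$. By the projection formula, the fiber meets $M_Z$ there with multiplicity $2\,i_b(Z,Ob)\ge2$. Apply Corollary \ref{cor:tangent}.
\end{proof}

\begin{lemma}\label{lem:tangents}
Suppose that $B_{\kb}$ is not a union of lines. Let $\Omega\subset\PP^2(\kb)$ be finite, and let $m\ge0$ be the multiplicity of $B$ at some point of $\PP^2(k)$. Then $B$ has a smooth point of degree at most $6-m$ whose tangent line misses $\Omega$ and has four odd points.
\end{lemma}

\begin{proof}
The $k$-lines through the given point cut out infinitely many points of degree at most $6-m$ on the non-linear components. Only finitely many tangents to these components are inflectional, touch $B$ twice, or pass through $\Omega$ or a singular point of $B$. All the others meet $B$ with multiplicities $(2,1,1,1,1)$.
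\end{proof}

\subsection{Infinitely many rank jumps}

\begin{proof}[Proof of Theorem \ref{thm:infinite}(a)]
By Lemma \ref{lem:points} and Corollary \ref{cor:free}, a free multisection of genus at most 1 that is a double cover of $\PP^1_{k'}$ gives infinitely many jumps over an extension of $k'$ of degree at most 2. In each case below, freeness comes from Lemma \ref{lem:plane}.

\smallskip
\textbf{Case 1: $B$ has a singular $k$-point $Q$.}
A general $k$-line through $Q$ has four odd points, and at least three of them are smooth points of $B$. The smooth points of $B$ whose tangent contains $P$ lie in the union of a finite set and at most one line. So we may take $k'=k$.

\smallskip
\textbf{Case 2: $B_{\kb}$ is not a union of lines.}
Lemma \ref{lem:tangents} with $\Omega=\{P\}$ gives a suitable tangent line with $[k':k]\le6$.

\smallskip
\textbf{Case 3: $B_{\kb}=\ell_1\cup\dots\cup\ell_6$.}
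A triple point accounts for three of the 15 pairs of lines, so there are at most five triple points. If there is one, Case 1 applies over its field of definition and gives degree at most 10.

Assume that no three of the lines are concurrent. Let $k'$ be the field of definition of $\ell_1$, so $[k':k]\le6$. A unique smooth conic $\Theta$ is tangent to $\ell_2,\dots,\ell_6$. Its points of tangency $b_2,\dots,b_6$ form a divisor of odd degree over $k'$, so $\Theta\cong\PP^1_{k'}$.

If $\ell_1$ is not tangent to $\Theta$, then $\Theta$ has exactly two odd points. At least three of the $b_i$ lie off $\ell_1$, and these are smooth points of $B$. Since $P$ lies on at most one $\ell_i$, the curve $M_\Theta$ is a free multisection of genus 0.

If $\ell_1$ is tangent to $\Theta$, identify $\PP^2$ with $\mathrm{Sym}^2\Theta$. The equation of $X$ becomes $w^2=c\,g(s_1)g(s_2)$, where $c\in k'^*$ and $g$ is a separable binary sextic over $k'$. Over $l=k'(\sqrt c)$, the surface $X$ is therefore birational to $\Jac(D)/\pm1$, where $D$ is the curve $y^2=g(s)$. For every genus-2 curve over a number field, this quotient has the Hilbert property \cite[Theorem 1.3]{GH}. Lemma \ref{lem:neron} finishes the proof.
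\end{proof}

\subsection{Double rank jumps}

In this subsection $B$ is smooth, and lines are taken over $\kb$. A line with no odd point is a \emph{tritangent}. We call a line \emph{good} if it has exactly two odd points and misses $P$.

\begin{lemma}\label{lem:count}
There are at least $10$ and at most $324$ good lines.
\end{lemma}

\begin{proof}
We first show that the number $N$ of tritangents is at most 76. This bound goes back to Elkies, and Degtyarev \cite{De} proved the sharp bound 72. The $i$-th tritangent pulls back to a sum $A_i+A_i'$ of $(-2)$-curves with $A_i\cdot A_i'=3$. The classes $v_i=A_i-A_i'$ are orthogonal to the polarization. They satisfy $v_i^2=-10$, and $v_i\cdot v_j=\pm2$ for $i\ne j$. Their Gram matrix $S$ has rank at most 19, so $(\operatorname{tr}S)^2\le19\operatorname{tr}(S^2)$. This reads $100N^2\le19(100N+4N(N-1))$, which gives $N\le76$.

For a line $\ell$ meeting $B$ with multiplicities $n_1,n_2,\dots$, put
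\[
m(\ell)=\sum_i(n_i-1),\qquad \phi(\ell)=\sum_i\max(n_i-2,0).
\]
The dual curve $B^\vee$ has degree 30 and geometric genus 10. At the point $\ell$ it has one branch for each $n_i\geq2$, with parametrization of orders $(n_i-1,n_i)$. These branches have distinct tangents. So $B^\vee$ has multiplicity $m(\ell)$ and $\delta$-invariant $\binom{m(\ell)}2$ at $\ell$. The genus formula, the count of flexes of $B$, and B\'ezout's theorem in the dual plane give
\[
\sum_\ell\binom{m(\ell)}2=\binom{29}2-10=396,\qquad \sum_\ell\phi(\ell)=72,\qquad \sum_{\ell\ni P}m(\ell)\le30 .
\]
Hence the weights $W=4\binom m2-7\phi$ add up to 1080. Their values on the tangent lines are as follows.
\[
\begin{array}{c|cc|ccccc|ccc}
(n_i)&(2,1^4)&(3,1^3)&(2,2,1,1)&(4,1,1)&(3,2,1)&(5,1)&(3,3)&(2,2,2)&(4,2)&(6)\\\hline
m&1&2&2&3&3&4&4&3&4&5\\
\phi&0&1&0&2&1&3&2&0&2&4\\
W&0&-3&4&-2&5&3&10&12&10&12
\end{array}
\]
The three blocks have four, two and no odd points, respectively. The first block contributes at most 0, and the last at most $12\cdot76=912$. In the middle block $W\le\frac52m$, so its lines through $P$ contribute at most 75. The good lines therefore have total weight at least $1080-912-75=93$. Each has weight at most 10, so there are at least 10 of them.

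For the upper bound, $\binom m2-\phi$ is nonnegative on all lines, is positive on the middle block, and has sum 324.
\end{proof}

For a good line $\ell$, the curve $M_\ell$ is a bisection of $\pi_P$ of genus 0. Let $p_\ell,p_\ell'\in C(\bar K)$ be its two points, and put $\sigma_\ell=[p_\ell-p_\ell']$. The line $\ell$ is tangent to $B$ and misses $P$, so $\sigma_\ell\ne0$ in $V$ by Lemma \ref{lem:plane}. The group $G$ acts on $\sigma_\ell$ by a quadratic character $\chi_\ell$. This character is ramified exactly at the projections from $P$ of the two odd points.

\begin{lemma}\label{lem:indep}
There are good lines $\ell,\ell'$ such that $\sigma_\ell$ and $\sigma_{\ell'}$ are independent in $V/V^G$.
\end{lemma}

\begin{proof}
Suppose not. Then all the $\chi_\ell$ are equal, and all the $\sigma_\ell$ are proportional in $V$. Let $\Lambda_1,\Lambda_2$ be the lines through $P$ at which the common character ramifies. Each good line joins a point of $\Lambda_1\cap B$ to a point of $\Lambda_2\cap B$.

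We claim that, among the points where $\Lambda_1$ meets $B$ transversally, at most one lies on a good line. Choose affine coordinates $(t,x)$ in which the lines through $P$ are $t=\mathrm{const}$ and $\Lambda_1$ is $t=0$. Then $C$ is given by $w^2=F(t,x)$, with regular differentials $\omega=dx/w$ and $x\omega$. Fix a place above $t=0$ of the quadratic extension defined by the character, with uniformizer $s$.

Let a good line $\ell$ pass through a transversal point $(0,\xi)$. Both $p_\ell$ and $p'_\ell$ reduce to the point above it. There $\pi_P$ is smooth, $w$ is a relative local coordinate, and $\omega=2\,dw/F_x$ is a unit times $dw$. Also $w(p_\ell')=-w(p_\ell)\ne0$. Integrating term by term gives
\[
\int_{p'_\ell}^{p_\ell}\omega\neq0,\qquad
\int_{p'_\ell}^{p_\ell}x\omega\ \Big/\int_{p'_\ell}^{p_\ell}\omega\ \equiv\ \xi\pmod s .
\]
By Lemma \ref{lem:local}, two such lines with proportional $\sigma_\ell$ have the same ratio, and hence the same $\xi$. This proves the claim.

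The line $\Lambda_1$ is tangent to $B$ at no more than three points, and at no more than two if it has a transversal point. So at most three points of $\Lambda_1$ lie on good lines. The same holds for $\Lambda_2$. Thus there are at most nine good lines, contradicting Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}(b)]
The set of good lines is Galois stable, so the two lines of Lemma \ref{lem:indep} are defined over an extension $k'$ of degree at most $324\cdot323$. Let $E$ be the normalization of a geometric component of $\hat M_\ell\times_{\PP^1}\hat M_{\ell'}$.

If $\chi_\ell\ne\chi_{\ell'}$, then $E$ is a biquadratic cover over $k'$ with at most four branch points, so its genus is at most 1. If $\chi_\ell=\chi_{\ell'}$, then $E$ is a double cover of genus 0, defined over an extension of $k'$ of degree at most 2. In both cases Lemma \ref{lem:points} gives $l$ with $[l:k']\le4$ and $E(l)$ infinite. Since $\sigma_\ell,\sigma_{\ell'}\in J(l(E))$, Proposition \ref{prop:spec}(ii) applies with $j=2$.
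\end{proof}

\subsection{Non-thin rank jumps}

Let $Q$ be a singular $k$-point of $B$, and write $E_u$ for the fibers of $\pi_Q$. Let $U$ be the set of $u\in\PP^1(k)$ such that $E_u$ is smooth and $E_u(k)$ is infinite. The next proof follows the strategy of \cite{PS,AS}. A triple point needs an extra step, because the maps $E_u\to\PP^1$ can then have two branch points that do not move with $u$.

\begin{proposition}\label{prop:nonthin}
The set $\cR(\pi_P,k)$ is not thin in each of the following cases.
\begin{enumerate}
\item[(i)] $Q$ is a double point and $U$ is infinite.
\item[(ii)] $Q$ is a triple point, and $\pi_Q$ has a free multisection $M$ of geometric genus $1$ with $\hat M(k)$ infinite. If the line $PQ$ is not contained in $B$, we also require that $\pi_Q\colon\hat M\to\PP^1$ have odd ramification index at some point above $[PQ]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor:free}, $U$ is infinite in case (ii) as well. Let $\varphi_i\colon Y_i\to\PP^1$ be finitely many covers of degree at least 2. We must find infinitely many points of $\cR(\pi_P,k)$ outside $\bigcup\varphi_i(Y_i(k))$. Let $\Sigma\subset\PP^1(\kb)$ be a finite set containing the branch points of the $\varphi_i$ and the points under the singular fibers of $\pi_P$.

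For all but finitely many $u$, the map $\psi_u=\pi_P|_{E_u}$ has degree 2 and four branch points. These are the projections from $P$ of the odd points of the line under $E_u$. Suppose that a line through $P$ gives a branch point for infinitely many $u$. Then either it is $PQ$ and $Q$ is triple, or it is a component of $B$ that misses $Q$. Let $\Phi$ be the set of lines through $P$ of these two kinds, so $|\Phi|\le2$. After discarding finitely many $u$, every branch point of $\psi_u$ in $\Sigma$ belongs to $\Phi$.

In particular, $\psi_u$ has a branch point outside $\Sigma$. So $E_u$ is a free multisection of $\pi_P$ by Corollary \ref{cor:tangent}, and $E_u\times_{\PP^1}Y_i$ is geometrically integral. Let $D_i$ be the normalization of this fiber product. If $D_i\to E_u$ is unramified, then $\varphi_i$ is branched only over $\Phi$, with ramification indices at most 2. This forces $|\Phi|=2$, with $\varphi_i$ a double cover branched over $\Phi$. Call such covers \emph{special}. For every other cover, $D_i$ has genus at least 2, so $D_i(k)$ is finite by Faltings's theorem.

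Thus all but finitely many points of $E_u(k)$ map to points of $\cR(\pi_P,k)$ that lift to no non-special cover. If $|\Phi|\le1$, which includes case (i), we conclude by taking $u\in U$.

Suppose that $|\Phi|=2$. Then $Q$ is triple, and $P$ lies on a line of $B$ that misses $Q$. This line is the only component through $P$, so it is defined over $k$ and $PQ\not\subset B$. Choose coordinates in which the line is $z=0$, with $P=(0:1:0)$ and $Q=(0:0:1)$. Put $u=y/x$ and $t=z/x$, and write $f_j(u)=f_j(1,u)$. Then
\[
E_u\colon\ w^2=t\,\bigl(f_3(u)t^2+f_4(u)t+f_5(u)\bigr).
\]
The special covers are $t=c_is^2$ with $c_i\in k^*$. Since $B$ is smooth at $P$, the polynomial $f_5(u)$ has degree exactly 5. The line $PQ$ is $u=\infty$, so by hypothesis $f_5(u)$ has a pole of odd order on $\hat M$. Each double cover $c_iv^2=f_5(u)$ of $\hat M$ is therefore ramified, and has finitely many $k$-points by Faltings's theorem. So infinitely many $u\in U$ have $f_5(u)$ nonzero and outside $\bigcup c_ik^{*2}$.

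Fix such a $u$ among those not discarded. The substitution $t=f_5(u)s^2$ gives the unramified double cover
\[
w'^2=f_3(u)f_5(u)s^4+f_4(u)s^2+1
\]
of $E_u$. It has a $k$-point, so it is isogenous to $E_u$ over $k$ and has infinitely many $k$-points. Hence infinitely many points of $E_u(k)$ have $t\in f_5(u)k^{*2}$. These values of $t$ lift to no special cover, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonthin}(a)]
We construct a free multisection $M$ of $\pi_Q$ of geometric genus 1 with $\hat M(l)$ infinite. In the triple case we also check the ramification condition. Corollary \ref{cor:free} and Proposition \ref{prop:nonthin} then apply over $l$.

\smallskip
\textbf{Case 1: $B_{\kb}$ is not a union of lines.}
Let $m$ be the multiplicity of $Q$. Apply Lemma \ref{lem:tangents} with $\Omega=PQ\cap B$ if this set is finite, and with $\Omega=\{Q\}$ otherwise. By Lemma \ref{lem:plane}, the resulting tangent line pulls back to a free bisection of $\pi_Q$. It is unramified above $[PQ]$ when $PQ\not\subset B$. Lemma \ref{lem:points} gives $[l:k]\le2(6-m)$, which is 8 or 6.

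\smallskip
\textbf{Case 2: $B_{\kb}$ is a union of lines and $Q$ is triple.}
Write $F=f_3H$, where $H$ is a cubic form with $H(Q)\neq0$. The cubic $f_3=0$ is smooth at the base points of the pencil $H=\lambda f_3$, so the general member is smooth by Bertini's theorem. For general $s\in k$, the equations
\[
H=s^2f_3,\qquad w=sf_3
\]
thus define a curve $M$ whose normalization is a smooth plane cubic missing $Q$. (On a product Kummer surface these curves form Inose's pencil.)

Projection of this cubic from $Q$ has degree 3, so every fiber contains a point of odd ramification index. The ramification divisor has degree 6. The cubic meets $B$ only on the three lines $f_3=0$. Each of these lines carries ramification of degree at most 1, because $B$ has no quadruple point. So some ramification point lies off $B$, and $\pi_Q$ is smooth above it. By Corollary \ref{cor:tangent}, $M$ is free. Lemma \ref{lem:points} gives $[l:k]\le3$.

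\smallskip
\textbf{Case 3: $B_{\kb}$ is a union of lines and $Q$ is double.}
Consider the four lines that miss $Q$. If three of them are concurrent, that triple is unique, so its common point is $k$-rational and Case 2 applies to it. Otherwise, the conics tangent to the four lines are dual to a pencil of conics over $k$ with four distinct base points. Let $\Theta$ be the one that is also tangent to a general $k$-line. It is smooth, has a $k$-point, avoids the singular points of $B$, and is transversal to the two lines through $Q$. So $\Theta$ has four odd points, and $M_\Theta$ is free by Lemma \ref{lem:plane}. Here $[l:k]\le2$.
\end{proof}

Now let $Q$ be a double point. Put $x=1$, $y=u$, $v=1/z$ and $W=w/z^2$ in \eqref{eq:F}. The generic fiber of $\pi_Q$ becomes
\begin{equation}\label{eq:chart}
W^2=f_2(u)+f_3(u)v+f_4(u)v^2+f_5(u)v^3+f_6(u)v^4 .
\end{equation}
Its two points with $v=0$ sweep out the exceptional conic $\Gamma\colon W^2=f_2(x,y)$. Let $\delta$ be their difference, a nonzero geometric point of the Jacobian. In the next lemma, $V$ is formed with respect to $\pi_Q$.

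\begin{lemma}\label{lem:delta}
Under either hypothesis of Theorem \ref{thm:nonthin}(b), $\delta\ne0$ in $V$.
\end{lemma}

\begin{proof}
We work over $\kb$. After a linear change of $x,y$, the first hypothesis gives $u_0$ with $f_2(u_0)=0$ and $f_3(u_0)\ne0$. The model \eqref{eq:chart} is then smooth over the $u$-line at $(u,v,W)=(u_0,0,0)$. Both points with $v=0$ reduce to this point, so Lemma \ref{lem:local} applies.

It remains to show that if $\delta=0$ in $V$, then $\rho\ge10$. Let $\mathcal E$ be the Jacobian fibration of $\pi_Q$. It is a K3 surface with the same fiber types as $\pi_Q$. Let $m_e$ be the number of components of the fiber over $e\in\PP^1$, and put $N=\sum(m_e-1)$. As $\rho\ge N+2$, it suffices to prove $N\ge8$.

The fibration $\mathcal E$ does not become constant over a component of $\Gamma$, since its Euler number would then be at most 12. So $\delta$ is torsion, and some multiple $\tau$ of it has prime order $p$. For a nonzero torsion section of an elliptic surface with $\chi=\chi(\mathcal O)$, Shioda's height formula \cite[\S8]{Sh1} reads
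\[
2\chi=\sum_e\mathrm{contr}_e(\tau).
\]
The table of local contributions given there shows that $\mathrm{contr}_e\le(m_e-1)/2$ in general, and that $\mathrm{contr}_e\le(m_e-1)/3$ for a section of order 3.

Conjugation of $\sqrt{f_2}$ sends $\tau$ to $-\tau$. So if $f_2$ is a square or $p=2$, then $\tau$ is a section of $\mathcal E$. The formula gives $4\le N/2$, as required.

Otherwise $\tau$ is a section of odd order of the quadratic twist $\mathcal E'$ of $\mathcal E$ by $f_2$. Torsion sections inject into the smooth locus of every fiber. So at each of the two zeros of $f_2$, the fiber of $\mathcal E'$ has type $I_n$ ($n\ge0$), $IV$ or $IV^*$. The fiber of $\mathcal E$ then has type $I_n^*$, $II^*$ or $II$, respectively. A fiber $II^*$, or two fibers $I_n^*$, give $N\ge8$.

In the remaining case, $a\in\{1,2\}$ of these two fibers of $\mathcal E$ have type $II$, and the other $2-a$ have type $I_n^*$. Then $p=3$ and $\chi(\mathcal E')=1+a$. The $a$ corresponding fibers $IV^*$ of $\mathcal E'$ contribute at most $4/3$ each. So the other fibers of $\mathcal E'$ contribute at least $2+2a/3\ge8/3$, and the sum of their numbers of non-identity components is at least 8. None of them has more components than the corresponding fiber of $\mathcal E$. Hence $N\ge8$.
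\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonthin}(b)]
By hypothesis, $\Gamma$ has an $l$-point with $W\ne0$. The component $\Gamma_0$ through this point is isomorphic to $\PP^1_l$, and $\delta$ is defined over $l(\Gamma_0)$. By Lemma \ref{lem:delta} and Proposition \ref{prop:spec}(i), $\delta$ specializes to a point of infinite order at all but finitely many points of $\Gamma_0(l)$. The corresponding fibers $E_u$ have an $l$-point, and therefore infinitely many. Now apply Proposition \ref{prop:nonthin}(i) over $l$. For the last assertion, take $l=k(\sqrt{f_2(a,b)})$ with $a,b\in k$ and $f_2(a,b)\ne0$.
\end{proof}

\subsection{Pencils of arbitrary genus}\label{sub:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Every complex projective K3 surface carries infinitely many families of integral curves of geometric genus 1 with non-constant $j$-invariant \cite{CG}. Severi varieties are defined over $\kb$, so the same holds for $X_{\kb}$. Choose such a family other than the family of fibers of $\pi$. The normalizations of its general members are covers of $\PP^1$ of bounded degree, and they have infinitely many $j$-invariants. Only finitely many covers of bounded degree are branched solely under the singular fibers of $\pi$. So some member is ramified over a smooth fiber, and is free by Corollary \ref{cor:tangent}. Lemma \ref{lem:points} and Corollary \ref{cor:free} give the first assertion.

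Now let $\epsilon$ be a genus-1 fibration on $X_{\kb}$, with generic fiber $E$ over $\kb(u)$. A K3 surface with two distinct genus-1 fibrations has the Hilbert property over some number field \cite[Theorem 1.1]{GM}. By Lemma \ref{lem:neron}, it suffices to find such a surface $Z$ over $\kb$ and a dominant map $Z\dashrightarrow X$ for which $\kb(t)$ is algebraically closed in $\kb(Z)$.

If the monodromy of $\epsilon$ lies in $\{\pm1\}$, then $\epsilon$ has four fibers of type $I_0^*$ and $\rho\ge18$. Every K3 surface with $\rho>12$ has two genus-1 fibrations \cite[\S4]{GM}, so we take $Z=X$. Otherwise the monodromy group either has finite index in $\mathrm{SL}_2(\mathbb Z)$ or contains an element of order 3 or 4. In both cases the Galois module $\Jac(E)[p]$ is irreducible for all large primes $p\equiv11\pmod{12}$.

For every large prime $p$, \cite[Proposition 3.3]{GM} and its proof give a K3 surface $Z$ with two genus-1 fibrations and a map $Z\dashrightarrow X$ with the following properties. The generic fiber $E'$ of $Z$ over $\kb(u)$ is a torsor under $\Jac(E)$ of order divisible by $p$, and $E'\to E$ is geometrically multiplication by $p$. If $\pi$ and $\epsilon$ have the same fibers, any such $Z$ will do.

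Otherwise, let $d>0$ be the degree of $\epsilon$ on a general fiber of $\pi$, and take $p>d$ with $\Jac(E)[p]$ irreducible. Then there is no field strictly between $\kb(X)$ and $\kb(Z)$. Suppose that the algebraic closure $\kb(Y)$ of $\kb(t)$ in $\kb(Z)$ is larger than $\kb(t)$. It is linearly disjoint from $\kb(X)$ over $\kb(t)$, so $Z$ is birational to $X\times_{\PP^1}Y$. A general fiber of $\pi$ then lifts birationally to $Z$, and gives a point of degree $d$ on $E'$. The order of the torsor $E'$ divides $d$, contradicting $p>d$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The sextic of \cite[Example 2]{AS} has a node at $(1:0:0)$, with
\[
F=(2y^2+8z^2)x^4+(y^3+yz^2+z^3)x^3+\cdots .
\]
A non-thin set of jumps is obtained there over $\QQ(\sqrt5)$. The two displayed binary forms have no common zero, and the first takes the value 16 at $(y,z)=(2,1)$. By Theorem \ref{thm:nonthin}(b), $\cR(\pi_P,\QQ)$ is already not thin, for every $P$.
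\end{example}

\begin{example}\label{ex:real}
Let $k=\QQ$ and
\[
F=-x^2(x^4+xz^3+z^4)-y^2(y^4+z^4).
\]
The curve $B$ is smooth along $z=0$. In the chart $z=1$ the variables separate, and $y^2+y^6$ has only nondegenerate critical points. So all singularities of $B$ have type $A_n$. At $Q=(0:0:1)$ we have $f_2=-(x^2+y^2)$ and $f_3=-x^3$. Hence $\cR(\pi_P,\QQ(\sqrt{-n}))$ is not thin whenever $n>0$ is a sum of two squares.

On the other hand, $F$ is negative at every real point other than $Q$, and the exceptional conic over $Q$ has no real point. So $X(\mathbb R)$ is empty, and no jump over $\QQ$ can come from a rational point of $X$.
\end{example}

\begin{example}
Let $\rho=1$ and $P\notin B$, as in \cite[Example 3]{AS}. Then $B$ is smooth and all fibers of $\pi_P$ are irreducible. The two points above $P$ give two sections over $k(\sqrt{F(P)})$. By the Shioda--Tate formula \cite{Sh2}, the generic rank is 1 over every number field containing this one. Theorem \ref{thm:infinite}(b) then gives a number field over which infinitely many Jacobians in the pencil have rank at least 3.
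\end{example}

\begin{thebibliography}{MM}

\bibitem[AS]{AS} A. Arriola Corpion and C. Salgado, \emph{Rank jumps for Jacobians of hyperelliptic curves on K3 surfaces}, arXiv:2604.03639.

\bibitem[BT]{BT} F. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. 511 (1999).

\bibitem[CP]{CP} I. Cheltsov and J. Park, \emph{Sextic double solids}, arXiv:math/0404452.

\bibitem[CG]{CG} X. Chen and F. Gounelas, \emph{Curves of maximal moduli on K3 surfaces}, arXiv:2007.01735.

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Point g\'en\'erique et saut du rang du groupe de Mordell--Weil}, Acta Arith. 196 (2020).

\bibitem[Co]{Co} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. 52 (2006).

\bibitem[De]{De} A. Degtyarev, \emph{Tritangents to smooth sextic curves}, arXiv:1909.05657.

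\bibitem[El]{El} N. D. Elkies, \emph{An elliptic K3 surface $X/\QQ(t)$ with Mordell--Weil rank 17, I}, arXiv:2608.25406.

\bibitem[GS]{GS} A. Garbagnati and C. Salgado, \emph{Rank jumps and multisections of elliptic fibrations on K3 surfaces}, arXiv:2505.15159.

\bibitem[GH]{GH} D. Gvirtz-Chen and Z. Huang, \emph{Rational curves and the Hilbert property on Jacobian Kummer varieties}, arXiv:2205.04364.

\bibitem[GM]{GM} D. Gvirtz-Chen and G. Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem[HS]{HS} M. Hindry and C. Salgado, \emph{Lower bounds for the rank of families of abelian varieties under base change}, Acta Arith. 189 (2019).

\bibitem[LS]{LS} D. Loughran and C. Salgado, \emph{Rank jumps on elliptic surfaces and the Hilbert property}, arXiv:1907.01987.

\bibitem[MM]{MM} J. Mart\'inez-Mar\'in, \emph{Rational points on K3 surfaces of degree 2}, arXiv:2505.13262.

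\bibitem[PS]{PS} H. Pasten and C. Salgado, \emph{Non-thin rank jumps for double elliptic K3 surfaces}, Manuscripta Math. 175 (2024).

\bibitem[Se]{Se} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Sh1]{Sh1} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990).

\bibitem[Sh2]{Sh2} T. Shioda, \emph{Mordell--Weil lattices for higher genus fibration over a curve}, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem[Si]{Si} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. 342 (1983).

\end{thebibliography}

\end{document}
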